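# Gelation in critical coagulation–fragmentation equations: classification, critical mass and quantized mass loss

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the coagulation–fragmentation equation with kernel $K=x^\alpha y^\beta+x^\beta y^\alpha$, $\alpha\le\beta\le1$, with the critical breakup rate $kx^\gamma$, $\gamma=\alpha+\beta-1>0$, and with an arbitrary self-similar daughter distribution $B$. Gelation was conjectured to occur for large mass. We prove that it does so if and only if $\beta=1$ and $\int_0^1z^{1-\gamma}B(z)\,dz<\infty$. In all other cases every solution conserves mass. For $K=xy$ the critical mass is $m_c=2k(N-1)$, where $N\le\infty$ is the mean number of fragments, and mass is lost only in jumps of size exactly $m_c$. We also obtain optimal decay rates for the moments. For $K=xy$ and a large class of $B$ we prove uniqueness past gelation and convergence to self-similar form.

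## 1. Introduction

### 1.1 The problem and previous results

Consider
$$
\begin{aligned}
\partial_tf(x)={}&\frac12\int_0^xK(x-y,y)f(x-y)f(y)\,dy-f(x)\int_0^\infty K(x,y)f(y)\,dy\\
&-kx^\gamma f(x)+k\int_x^\infty y^{\gamma-1}B(x/y)f(y)\,dy,
\end{aligned}\tag{1.1}
$$
where $k>0$, $B\ge0$ and $\int_0^1zB(z)\,dz=1$. The mass $\int xf\,dx$ is formally conserved. Loss of mass in finite time is called gelation. The standard kernels are
$$K(x,y)=x^\alpha y^\beta+x^\beta y^\alpha,\qquad \alpha\le\beta\le1,\quad\alpha+\beta>1.\tag{1.2}$$
For suitable $B$, mass-conserving solutions exist if $\gamma>\alpha+\beta-1$, and large masses gel if $\gamma<\alpha+\beta-1$ [2, 3, 4].

This paper concerns the critical case $\gamma=\alpha+\beta-1$. Here it was conjectured that small masses are conserved and large masses gel ([3, 4]; see the account in [11]). The best results known to us are the following, where $m$ is the initial mass.

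* For $K=xy$ and $B=1/z$, Laurençot and van Roessel [8] constructed mass-conserving solutions for all $m$ and proved that they become self-similar.
* For $K=xy$ and $B=(\omega+2)z^\omega$ with $-1<\omega\le0$, gelation occurs if $m>2k/(\omega+1)$ (Banasiak, Lamb and Laurençot [1]).
* For (1.2) with $\alpha\ge1/2$, under integrability assumptions, Laurençot constructed mass-conserving solutions for $m<\frac{k}{2\ln2}\int_0^1 z|\ln z|B\,dz$ [6], and self-similar solutions of small mass [7]. He noted in [6] that non-integrable $B$ require a finer analysis.
* For $K=xy$, $B=2$ and $k=1/2$, Vigil and Ziff [13] predicted the critical mass $1$. Tran and Van [11] proved uniqueness of mass-conserving solutions for $m\le1$ and existence for $m<1/2$. Van [12] recently proved existence for $m\le1$, for data with finite zeroth and second moments. See [9] for the large time behavior of the associated Hamilton–Jacobi equation.

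Thus the critical mass was known for two models. In both, a Laplace transform reduces (1.1) to a local PDE. Apart from the multiplicative kernel, it was not known whether large masses gel.

### 1.2 Setting

Let $0<\gamma\le1$. Let $Z$ be a random variable with law $zB(z)\,dz$. In fact any law on the open interval $(0,1)$ is allowed. Throughout, $K\not\equiv0$ is continuous on $(0,\infty)^2$, symmetric, homogeneous of degree $1+\gamma$, and satisfies
$$0\le K(x,y)\le C_Kx^\gamma y\qquad(x\le y).\tag{K}$$
We call $K$ *local* if, for some $\sigma\in(0,1]$,
$$K(x,y)\le C_Kx^{\gamma+\sigma}y^{1-\sigma}\qquad(x\le y).\tag{L}$$
The kernels (1.2) satisfy (K). If $\beta<1$ they satisfy (L) with $\sigma=1-\beta$.

We use the mass distribution $\nu_t(dx)=xf(t,x)\,dx$, and write $\langle\psi,\mu\rangle=\int\psi\,d\mu$ and $M(t)=\nu_t((0,\infty))$. Put
$$
\mathcal C\psi(x,y)=\frac{K(x,y)}y\big(\psi(x+y)-\psi(x)\big),\qquad
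\mathcal F\psi(x)=kx^\gamma\,\mathbb E\big[\psi(Zx)-\psi(x)\big],
$$
and $Q(\psi,\mu)=\langle\mathcal C\psi,\mu\otimes\mu\rangle+\langle\mathcal F\psi,\mu\rangle$. A *test function* is a compactly supported Lipschitz function on $[0,\infty)$.

**Definition.** A *solution* is a measurable family $(\nu_t)$ of finite positive measures on $(0,\infty)$ such that $M$ is nonincreasing and, for every test function $\psi$ and every $t$,
$$\langle\psi,\nu_t\rangle=\langle\psi,\nu_0\rangle+\int_0^tQ(\psi,\nu_\tau)\,d\tau,\tag{1.3}$$
with all integrals absolutely convergent. The time interval is $[0,\infty)$ unless another is specified.

This is the weak form used in [8]. The monotonicity of $M$ excludes mass entering from infinity. As in (1.1), lost mass does not interact with the remaining particles. Our only assumption on the initial datum is $0<m:=M(0)<\infty$.

Define
$$
N=\mathbb E Z^{-\gamma}=\int_0^1z^{1-\gamma}B(z)\,dz\in(1,\infty],\qquad
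H(x,y)=\frac{K(x,y)}{xy}\big(x^{1-\gamma}+y^{1-\gamma}-(x+y)^{1-\gamma}\big),
$$
$$m_-=\frac{2k(N-1)}{\sup H},\qquad m_+=\frac{2k(N-1)}{\inf H}.$$
The bracket in $H$ is nondecreasing in $y$ and at most $x^{1-\gamma}$. Hence
$$(2-2^{1-\gamma})\frac{K(x,y)}{x^\gamma y}\le H(x,y)\le\frac{K(x,y)}{x^\gamma y}\qquad(x\le y).\tag{1.4}$$
In particular $0<m_-\le m_+\le\infty$.

### 1.3 Results

**Theorem 1 (classification).** Let $K$ be given by (1.2) and let $\gamma=\alpha+\beta-1$. Solutions exist for all initial data.

1. If $\beta<1$, or if $N=\infty$, every solution conserves mass, however large $m$ is.
2. If $\beta=1$ and $N<\infty$, then $m_+<\infty$. Every solution with $m\le m_-$ conserves mass, and every solution with $m>m_+$ gels.

So the conjecture is false for all $\beta<1$, even for uniform binary breakup $B=2$.

**Theorem 2 (critical mass and quantization).** Let $K=xy$ and $m_c=2k(N-1)$, where $N=\int_0^1B\,dz$. A solution conserves mass if and only if $m\le m_c$. If $m>m_c$, then $M$ is a step function with exactly $\lceil m/m_c\rceil-1$ jumps, and each jump has size exactly $m_c$.

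For $B=(\omega+2)z^\omega$ this gives $m_c=2k/(\omega+1)$ if $\omega>-1$, and $m_c=\infty$ if $-2<\omega\le-1$. The thresholds in [8] and [12] are the cases $\omega=-1$ and $\omega=0$. The quantization is new even for the Vigil–Ziff model, whose mass takes the successive values $m,m-1,m-2,\dots$ until it lies in $(0,1]$.

Both theorems follow from a general one.

**Theorem 3.** Assume (K).

1. Every initial datum has a solution. For every solution, $M$ is a strictly positive, right-continuous step function with finitely many jumps.
2. If (L) holds, $M$ is constant.
3. If $M$ jumps at $T$, then $N<\infty$ and
$$m_-\le M(T-)-M(T)\le m_+.$$
Moreover, the lost mass escapes faster than the self-similar rate: for every $A>0$,
$$\nu_t\big((0,A(T-t)^{-1/\gamma}]\big)\to M(T)\qquad\text{as }t\uparrow T.$$
4. The final mass $M(\infty)$ is at most $m_+$.

Since $M>0$, part 3 excludes jumps when $m\le m_-$. For (1.2) with $\beta=1$, (1.4) gives $\inf H>0$. For $K=xy$ we have $H\equiv1$, so $m_-=m_+=m_c$. This proves Theorems 1 and 2.

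**Theorem 4 (decay of moments).** Assume (L), or assume $m<m_-$. For every $r>0$, every solution satisfies
$$\langle x^r,\nu_t\rangle\le Ct^{-r/\gamma}\qquad(t>0),$$
where $C$ depends on the initial datum only through $m$. If also $\mathbb EZ^{-\kappa}<\infty$ for some $\kappa\in(0,\gamma)$, then
$$\limsup_{t\to\infty}\nu_t\big((0,\delta t^{-1/\gamma}]\big)\le C\delta^\kappa\qquad(\delta>0),$$
so these rates are optimal.

**Theorem 5 (uniqueness and self-similarity).** Let $K=xy$, and let $zB(z)$ be bounded and nondecreasing. This includes all power laws with $\omega\ge-1$. Then the solution is unique for all times and all initial data.

If $M(\infty)<m_c$, the image of $\nu_t$ under $x\mapsto tx$ converges narrowly on $(0,\infty)$ as $t\to\infty$. The limit is the profile of the unique self-similar solution of mass $M(\infty)$.

We do not decide what happens for $m_-<m\le m_+$ when $\beta=1>\alpha$. Uniqueness and convergence are proved only in the setting of Theorem 5. The other theorems hold for every solution.

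**Methods.** Part 2 of Theorem 3 comes from a new Lyapunov functional, which is exponential in the cumulative mass. Part 3 comes from a rigidity property of rescaled solutions. Its outline (regularity for small concentrations, rescaling, a virial identity) is modeled on the theory of collapse in the Keller–Segel system [10]. An analogy with that system was also noted in [12]. For $\gamma=1$ our virial identity is a localized form of the particle count of [13]. The use of small tails to absorb coagulation, as in Lemma 2.1, appears in the moment estimates of [6].

## 2. Basic estimates

Constants $c,C>0$ may depend on $K$, $k$, $\gamma$, the law of $Z$, and a fixed function $\psi$ or exponent $r$. Fix $\theta>1$ such that $p:=\mathbb P(Z\le\theta^{-2})>0$. Write $\psi_L(x)=\psi(x/L)$.

**Scaling.** If $\nu$ is a solution and $L>0$, then the image $\nu^L_t$ of $\nu_{t/L^\gamma}$ under $x\mapsto x/L$ is a solution with the same initial mass.

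**Admissible functions.** Call $\psi$ *admissible* if
$$\psi(x)=\int_x^\infty w(R)\frac{dR}R,\qquad0\le w(R)\le C\min(R^r,R^{-\gamma})\quad\text{for some }r>0.$$
Examples are $e^{-x}$ and $\min(1,x^{-\gamma})$. Every test function is a difference of two admissible test functions. For admissible $\psi$,
$$\mathcal F\psi\ge0,\qquad0\le-\mathcal C\psi(x,y)\le C\min(x,y,1)^\gamma.\tag{2.1}$$
Indeed, by (K), $|\mathcal C\psi(x,y)|$ is at most $C_Kx^\gamma\psi(x)$ if $y\ge x$, and at most $C_Ky^\gamma\sup_{[x,2x]}w$ if $y<x$.

Replace $w$ by $w1_{[1/n,n]}$ in (1.3) and use monotone convergence and (2.1). This shows that (1.3) holds, with absolutely convergent integrals, for all admissible $\psi$.

Let $\varphi(x)=\min(1,(2-x)_+)$. Applying (1.3) and (2.1) to $\varphi_R$ gives
$$\nu_t((0,2R])\ge\nu_s((0,R])-Cm^2R^\gamma(t-s)\qquad(s\le t).\tag{2.2}$$

For $r>0$ set
$$W(x)=\min(x^r,x^{-\gamma}),\qquad\chi(x)=\int_0^xW(R)\frac{dR}R.\tag{2.3}$$
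Then $\chi$ is comparable to $\min(x,1)^r$, and $\chi(\infty)-\chi$ is admissible. Restricting the expectation to the event $Z\le\theta^{-2}$ gives
$$-\mathcal F\chi_L(x)\ge cx^\gamma W(x/L)=cL^\gamma\min(x/L,1)^{r+\gamma}.\tag{2.4}$$

**Lemma 2.1 (small tails).** For each $r>0$ there is $\varepsilon_r>0$, independent of $m$, with the following property. If $\mu$ has mass at most $m$ and $\mu((R,\infty))\le\varepsilon_r$, then for all $L>0$,
$$Q(\chi_L,\mu)\le CmR^\gamma\langle\chi_L,\mu\rangle-\tfrac12\langle|\mathcal F\chi_L|,\mu\rangle.$$

*Proof.* For $x\le y$ we claim that
$$\mathcal C\chi_L(x,y)+\mathcal C\chi_L(y,x)\le C\min(x,L)^\gamma\chi_L(y).$$
By scaling take $L=1$. For $y\ge1$ this is (2.1). For $y<1$, the left side is at most $C_Kx^\gamma(\chi(2y)+\sup_{[y,2y]}W)\le Cx^\gamma y^r$.

Now integrate over $x\le y$. Pairs with $x\le R$ contribute at most $CmR^\gamma\langle\chi_L,\mu\rangle$. The other pairs contribute at most $C\varepsilon_r\int\min(y,L)^\gamma\chi_L(y)\,\mu(dy)$. By (2.4), this is at most $\frac12\langle|\mathcal F\chi_L|,\mu\rangle$ when $\varepsilon_r$ is small. ∎

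**Lemma 2.2.** Let $e_R(x)=e^{-x/R}$. If $\mu$ has mass at most $m$, then
$$Q(e_R,\mu)\ge-C_m\langle\min(x,R)^\gamma e_R,\mu\rangle.$$
Consequently $M(t)>0$ for every solution and every $t$.

*Proof.* By scaling take $R=1$. By (K), $|\mathcal Ce_1(x,y)|\le C_Kx^\gamma(1+x)e^{-x}$. Therefore
$$\int\mathcal Ce_1(x,y)\,\mu(dy)+\mathcal Fe_1(x)\ge x^\gamma e^{-x}\Big[kp\big(e^{(1-1/\theta)x}-1\big)-C_Km(1+x)\Big].$$
The bracket is bounded below, and it is positive for large $x$. This proves the inequality. It follows that $\langle e_1,\nu_t\rangle\ge e^{-C_mt}\langle e_1,\nu_0\rangle>0$. ∎

## 3. Proof of Theorem 3, part 1

In this section $r=1$ in (2.3).

**Lemma 3.1.** For a solution on any time interval, $M$ is a right-continuous step function whose jumps have size at least $\varepsilon_1$.

*Proof.* Suppose first that $\nu_t((R,\infty))\le\varepsilon_1$ on $[t_1,t_2]$. Apply (1.3) to $\chi(\infty)-\chi_L$ and use Lemma 2.1:
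$$\chi(\infty)\big(M(t_1)-M(t_2)\big)\le\langle\chi_L,\nu_{t_1}\rangle+CmR^\gamma\int_{t_1}^{t_2}\langle\chi_L,\nu_t\rangle\,dt.$$
The right side tends to $0$ as $L\to\infty$. So $M$ is constant on $[t_1,t_2]$.

Now suppose $M(t_0-)-M(t_0)<\varepsilon_1$, with the convention $M(0-)=M(0)$. Choose $R$ with $\langle\varphi_R,\nu_{t_0}\rangle>M(t_0-)-\varepsilon_1$. Since $t\mapsto\langle\varphi_R,\nu_t\rangle$ is continuous and $M$ is nonincreasing,
$$\nu_t((2R,\infty))\le M(t)-\langle\varphi_R,\nu_t\rangle<\varepsilon_1$$
for $t$ near $t_0$. Thus $M$ is constant near $t_0$. This covers all but at most $m/\varepsilon_1$ times. Restarting the solution at an arbitrary time shows that $M$ is constant immediately to the right of that time. ∎

**Local existence.** Let $\tilde\nu^n_t$ denote the restriction of $\nu_t^n$ to $[1/n,n]$, and solve
$$\frac d{dt}\langle\psi,\nu^n_t\rangle=Q(\psi,\tilde\nu^n_t)\quad\text{for all bounded measurable }\psi,\qquad\nu_0^n=\nu_0.$$
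All rates here are bounded. Picard iteration in total variation therefore gives a global nonnegative solution of constant mass $m$.

Estimate (2.2) holds for $\nu^n$. So there are $R$ and $t_*>0$ such that $\nu^n_t((R,\infty))\le\varepsilon_1$ for all $n$ and all $t\le t_*$. Lemma 2.1 and Gronwall's inequality give
$$\sup_{t\le t_*}\langle\chi_L,\nu^n_t\rangle+\int_0^{t_*}\langle|\mathcal F\chi_L|,\tilde\nu_t^n\rangle\,dt\le C'\langle\chi_L,\nu_0\rangle=:\eta(L),\tag{3.1}$$
where $C'$ is independent of $n$ and $L$. Note that $\eta(L)\to0$ as $L\to\infty$.

If $\psi$ is supported in $[0,L/2]$ and $x>L$, then
$$|\mathcal F\psi(x)|\le\|\psi\|_\infty kx^\gamma\,\mathbb P(Zx\le L/2)\le C\|\psi\|_\infty|\mathcal F\chi_L(x)|.$$
Hence sizes $x>L$ contribute at most $C\|\psi\|_\infty\eta(L)$ to the time integral of the fragmentation term, uniformly in $n$. Together with (2.1), this makes the functions $t\mapsto\langle\psi,\nu^n_t\rangle$ equicontinuous for each test function $\psi$. It also gives, for $4\delta\le L$,
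$$\langle\varphi_\delta,\nu^n_t\rangle\le\langle\varphi_\delta,\nu_0\rangle+t_*mk\sup_{x\le L}x^\gamma\,\mathbb P(Zx\le2\delta)+C\eta(L).$$
For fixed $L$, the first two terms tend to $0$ as $\delta\to0$. With (3.1), this shows that the measures $\nu^n_t$ are tight in $(0,\infty)$.

By the Arzelà–Ascoli and Prokhorov theorems, along a subsequence $\nu^n_t$ and $\tilde\nu^n_t$ converge narrowly, for each $t\le t_*$, to a measure $\nu_t$ of mass $m$. The functions $\mathcal C\psi$ and $\varphi_L\mathcal F\psi$ are bounded and continuous. The remainder $(1-\varphi_L)\mathcal F\psi$ contributes $O(\eta(L))$, and by Fatou's lemma the same holds for the limit. Thus $\nu$ is a mass-conserving solution on $[0,t_*]$.

**Continuation.** By Zorn's lemma there is a maximal mass-conserving solution, defined on an interval $[0,T)$. Suppose $T<\infty$.

For an admissible test function $\psi$, (1.3) and (2.1) show that $\int_0^T\langle\mathcal F\psi,\nu_t\rangle\,dt<\infty$ and that $\langle\psi,\nu_t\rangle$ converges as $t\uparrow T$. These limits define a measure $\nu_T$ on $[0,\infty)$ of mass at most $m$. It has no atom at $0$, because
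$$\langle\varphi_\delta,\nu_T\rangle\le\langle\varphi_\delta,\nu_0\rangle+\int_0^T\langle\mathcal F\varphi_\delta,\nu_t\rangle\,dt\to0\qquad(\delta\to0).$$
Here we used dominated convergence, with $0\le\mathcal F\varphi_\delta\le\mathcal F\varphi+2k$ for $\delta\le1$.

So $\nu$ is a solution on $[0,T]$. Maximality and local existence force $M(T)<m$, and then Lemma 3.1 gives $M(T)\le m-\varepsilon_1$. Restart from $\nu_T$. After at most $m/\varepsilon_1$ restarts we have a global solution. With Lemmas 2.2 and 3.1, this proves part 1. ∎

## 4. Local kernels never gel

Assume (L). Put $q=\sigma/2$ and take $r=q$ in (2.3). Set
$$V(x)=x^\gamma W(x)=\min(x,1)^{q+\gamma}.$$
For a measure $\mu$, the upward and downward mass fluxes through size $R$ are
$$J^+(R)=\iint1_{\{x\le R<x+y\}}\frac{K(x,y)}y\,\mu(dx)\mu(dy),\qquad J^-(R)=k\int x^\gamma\,\mathbb P(Zx\le R<x)\,\mu(dx).$$
The next proposition says that the downward flux dominates, at any mass, when the fluxes are measured with a weight adapted to $\mu$.

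**Proposition 4.1.** There is $c>0$ such that for every $m>0$ there is $\Lambda>0$ with the following property. If $\mu$ has mass at most $m$ and
$$U(R)=\exp\Big(\Lambda\big(m-\mu((0,R])\big)\Big),$$
then
$$\int_0^\infty U\,(J^+-J^-)\,W\frac{dR}R\le-c\,\langle V,\mu\rangle.$$

*Proof.* Write $I^\pm=\int UJ^\pm W\,dR/R$. For $j\in\mathbb Z$ let
$$D_j=(\theta^j,\theta^{j+1}],\qquad\mu_j=\mu(D_j),\qquad U_j=U(\theta^j),\qquad V_j=V(\theta^j),$$
$$S=\sum_jV_jU_j\mu_j<\infty,\qquad\rho_j=\sum_i\theta^{-q|i-j|}\mu_i\le m.$$
The function $U$ is nonincreasing, and $U_{j+1}=U_je^{-\Lambda\mu_j}$. The function $W(R)/R^q$ is also nonincreasing. The constants $c_1$ and $C_1$ below do not depend on $\Lambda$, $m$ or $\mu$.

*Step 1: fragmentation.* If $x\in D_j$ and $R\le x/\theta$, then $U(R)\ge U_j$. Hence
$$I^-\ge kp\int x^\gamma\int_{x/\theta^2}^{x/\theta}UW\frac{dR}R\,\mu(dx)\ge c_1S.\tag{4.1}$$

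*Step 2: coagulation.* By the two monotonicity properties,
$$\int_x^{x+y}UW\frac{dR}R\le U(x)W(x)\frac{(1+y/x)^q-1}q.$$
Use $(1+s)^q-1\le\min(s,s^q)$ and (L). They show that $\frac{K(x,y)}y\big((1+y/x)^q-1\big)$ is at most $C_Kx^\gamma(x/y)^q$ for $y\ge x$, and at most $C_Kx^\gamma(y/x)^{\gamma+\sigma}$ for $y\le x$. Therefore
$$I^+\le C\iint U(x)V(x)\min\Big(\frac xy,\frac yx\Big)^q\mu(dx)\mu(dy).$$
For $s\ge0$ we have $\mu\{x\in D_j:\mu((\theta^j,x])\le s\}\le s$, also when $\mu$ has atoms. Hence
$$\int_{D_j}U\,d\mu\le U_j\int_0^{\mu_j}e^{-\Lambda s}\,ds\le U_j\min(\mu_j,1/\Lambda).$$
It follows that
$$I^+\le C_1\sum_jV_jU_j\min(\mu_j,1/\Lambda)\,\rho_j.\tag{4.2}$$

*Step 3: choice of $\Lambda$.* Let $\varepsilon=c_1/(4C_1)$. Choose $n\in\mathbb N$ with $m\theta^{-qn}\le\varepsilon/2$. Define
$$\Gamma=\frac{(2n+1)\,m\,\theta^{n(q+\gamma)}}\varepsilon,\qquad s_0=0,\quad s_{l+1}=s_l+\Gamma e^{s_l},\qquad\Lambda=\frac{2s_{2n+1}}\varepsilon.$$

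*Step 4: comparison.* The indices with $\rho_j\le\varepsilon$ contribute at most $\varepsilon S$ to the sum in (4.2).

Suppose $\rho_j>\varepsilon$. Then $\sum_{|i-j|\le n}\mu_i>\varepsilon/2$. We claim that there is an index $i$ with
$$|i-j|\le n,\qquad\Lambda\mu_iU_i>\Gamma U_{j-n}.\tag{4.3}$$
If not, put $d_l=\Lambda(\mu_{j-n}+\dots+\mu_{j-n+l-1})$, with $d_0=0$. Since $U_{j-n+l}=U_{j-n}e^{-d_l}$, we get $d_{l+1}\le d_l+\Gamma e^{d_l}$ for $0\le l\le2n$. By induction $d_{2n+1}\le s_{2n+1}=\Lambda\varepsilon/2$. This contradicts the lower bound on $\sum_{|i-j|\le n}\mu_i$ and proves the claim.

We have $U_j\le U_{j-n}$ and $V_j\le\theta^{n(q+\gamma)}V_i$. So (4.3) bounds the $j$-th term of the sum in (4.2) by
$$\frac{mV_jU_j}\Lambda\le\frac{m\theta^{n(q+\gamma)}}\Gamma V_iU_i\mu_i=\frac\varepsilon{2n+1}V_iU_i\mu_i.$$
Each $i$ is used by at most $2n+1$ indices $j$. These terms therefore also sum to at most $\varepsilon S$.

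Thus $I^+\le2C_1\varepsilon S=c_1S/2$, and (4.1) gives $I^+-I^-\le-c_1S/2$. Finally, $U\ge1$ gives $S\ge\theta^{-q-\gamma}\langle V,\mu\rangle$. ∎

**Proof of Theorem 3, part 2.** Let $G(t,R)=\nu_t((0,R])$, and let $J^\pm(t,R)$ be the fluxes of $\nu_t$. Since $\chi(\infty)-\chi$ is admissible, $J^\pm W/R$ is integrable on $(0,t)\times(0,\infty)$ for every $t$.

Apply (1.3) to all admissible functions and use Fubini's theorem. For each $t$ we obtain
$$G(t,R)=G(0,R)+\int_0^t(J^--J^+)(\tau,R)\,d\tau\qquad\text{for a.e. }R.$$
For a.e. $R$ the right side is absolutely continuous in $t$. Define
$$\Phi(t)=\int_0^\infty\frac{e^{\Lambda(m-G(t,R))}-1}\Lambda\,W(R)\frac{dR}R.$$
By the chain rule, Fubini's theorem and Proposition 4.1, $\Phi$ is locally absolutely continuous and
$$\Phi'(t)\le-c\,\langle V,\nu_t\rangle.\tag{4.4}$$
Since $m-G(t,R)=m-M(t)+\nu_t((R,\infty))$, we also have
$$e^{-\Lambda m}\Phi(t)\le\chi(\infty)\big(m-M(t)\big)+\langle\chi,\nu_t\rangle\le\Phi(t).\tag{4.5}$$
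Apply (4.4) and (4.5) to the rescaled solution $\nu^L$. This gives, for all $t$ and $L$,
$$\chi(\infty)\big(m-M(t)\big)\le e^{\Lambda m}\langle\chi_L,\nu_0\rangle.$$
Letting $L\to\infty$ yields $M(t)=m$. ∎

Now that $M\equiv m$, (4.4), (4.5) and Hölder's inequality give $\Phi'\le-c_m\Phi^{1+\gamma/q}$. Hence $\nu_t((1,\infty))\le C\Phi(t)\le C_mt^{-q/\gamma}$. By scaling,
$$\nu_t\big((At^{-1/\gamma},\infty)\big)\le C_mA^{-q}\qquad(A,t>0).\tag{4.6}$$

**Remark.** Mass conservation does not depend on exact homogeneity. Suppose only that (L) holds and that the breakup rate is at least $kx^\gamma$ for $x\ge x_0$. An example is the binary fragmentation kernel $(1+x+y)^{\gamma-1}$. After rescaling, (4.1) holds up to an error $C_m(x_0/L)^{q+\gamma}$. Over the rescaled time $L^\gamma t$ the total error is $O(tL^{-q})$, which vanishes as $L\to\infty$.

## 5. The size of a jump

We return to general kernels satisfying (K). In this section $\psi(x)=\min(1,x^{-\gamma})$. Direct computation gives
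$$\mathcal C\psi(x,y)+\mathcal C\psi(y,x)=-H(x,y)\qquad(x,y\ge1).\tag{5.1}$$
Also $\mathcal F\psi=0$ on $(0,1]$, and for $x\ge1$,
$$\mathcal F\psi(x)=k\big(\mathbb E\min(x^\gamma,Z^{-\gamma})-1\big)\ \uparrow\ k(N-1)\qquad(x\to\infty).\tag{5.2}$$

**Proposition 5.1 (rigidity).** Let $\nu^n$ be solutions on $[0,1]$ whose mass equals $m$ on $[0,1)$. Let $0\le\ell<m$, and suppose that for every $R>0$,
$$\liminf_n\nu^n_0((0,R])\ge\ell,\qquad\limsup_n\nu_1^n((0,R])\le\ell.\tag{5.3}$$
Then for every $R>0$,
$$\nu^n_t((0,R])\to\ell\quad\text{uniformly in }t\in[0,1].\tag{5.4}$$
Moreover $N<\infty$ and $m_-\le m-\ell\le m_+$.

*Proof. Step 1: lower bound.* For $2\delta\le R$, (2.2) gives $\nu^n_t((0,R])\ge\nu^n_0((0,\delta])-Cm^2\delta^\gamma$. Let $n\to\infty$ and then $\delta\to0$:
$$\liminf_n\inf_{t\in[0,1]}\nu^n_t((0,R])\ge\ell\qquad(R>0).\tag{5.5}$$

*Step 2: upper bound.* Fix $L>0$ and put $u_n(t)=\langle e_L,\nu^n_t\rangle-\ell$. Splitting the integral at $x=\delta$ gives
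$$\langle\min(x,L)^\gamma e_L,\nu^n_t\rangle\le L^\gamma u_n(t)+m\delta^\gamma+L^\gamma\big(\ell-e^{-\delta/L}\nu^n_t((0,\delta])\big).$$
Here $\delta>0$ is arbitrary. By (5.5) and Lemma 2.2, there are therefore numbers $\eta_n\ge0$ with $\eta_n\to0$ such that
$$u_n'\ge-bu_n-\eta_n\quad\text{a.e. on }[0,1],\qquad b=C_mL^\gamma.$$
Integrating from $t$ to $1$ gives $u_n(t)\le e^b\big(u_n(1)_++\eta_n\big)$. The second condition in (5.3) implies $\limsup_n u_n(1)\le0$. Since $1_{(0,R]}\le e^{R/L}e_L$, we obtain
$$\limsup_n\sup_{t\in[0,1]}\nu^n_t((0,R])\le e^{R/L}\ell.$$
Letting $L\to\infty$ proves (5.4).

*Step 3: the virial identity.* Put $g=m-\ell>0$. By (5.4), $\nu_t^n\to\ell\delta_0+g\delta_\infty$ weakly on $[0,\infty]$ for each $t<1$. Also $\langle\psi,\nu^n_0\rangle$ and $\langle\psi,\nu^n_1\rangle$ both tend to $\ell$. Hence
$$\int_0^1Q(\psi,\nu^n_t)\,dt\to0.$$
By (2.1), pairs with $\min(x,y)\le1$ contribute at most $Cm\int_{(0,1]}x^\gamma\,d\nu^n_t$ in absolute value to the coagulation term. This tends to $0$ by (5.4). Using (5.1) for the other pairs, we find
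$$\int_0^1\langle\mathcal F\psi,\nu^n_t\rangle\,dt-\frac12\int_0^1\iint_{(1,\infty)^2}H\,d\nu^n_t\,d\nu^n_t\,dt\to0.$$
Every limit point of the subtracted term lies between $\frac12g^2\inf H$ and $\frac12g^2\sup H<\infty$. By (5.2), the first term tends to $k(N-1)g$. This follows from dominated convergence if $N<\infty$, and from Fatou's lemma if $N=\infty$. We conclude that $N<\infty$ and
$$\tfrac12g^2\inf H\le k(N-1)g\le\tfrac12g^2\sup H.$$
This is the assertion $m_-\le g\le m_+$. ∎

**Proof of Theorem 3, part 3.** After a time shift, we may assume that $M=m$ on $[0,T)$ and $\ell:=M(T)<m$. Let $\tau_n\downarrow0$. For $0\le t\le1$, let $\nu^n_t$ be the image of $\nu_{T-(1-t)\tau_n}$ under $x\mapsto\tau_n^{1/\gamma}x$. These are solutions on $[0,1]$.

The measure $\nu_1^n$ has mass $\ell$, which gives the second condition in (5.3). For fixed $R,L$ and large $n$,
$$\nu_0^n((0,R])\ge\langle\varphi_L,\nu_{T-\tau_n}\rangle\to\langle\varphi_L,\nu_T\rangle.$$
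Letting $L\to\infty$ gives the first condition. Proposition 5.1 now yields $N<\infty$ and the bounds on the jump. The statement on the escape rate is (5.4) at $t=0$. ∎

**Proof of Theorem 3, part 4.** Suppose $M(\infty)>m_+$. Restarting after the last jump, we may assume $M\equiv m>m_+$. Put $Y(t)=\langle\psi,\nu_t\rangle\in[0,m]$. Then $\nu_t((1,\infty))\ge m-Y(t)$. By (5.1), (5.2) and $\mathcal C\psi\le0$,
$$Y'\le k(N-1)m-\tfrac12(\inf H)(m-Y)^2.$$
Since $m>m_+$, there are $\delta,c>0$ such that $Y'\le-c$ whenever $Y\le\delta$. Replacing $\nu$ by $\nu^L$ with $L$ small, we may assume $Y(0)<\delta$. Then $Y(t)\le Y(0)-ct$ for all $t$, which contradicts $Y\ge0$. ∎

This completes the proofs of Theorems 1, 2 and 3.

## 6. Decay of moments

From now on constants may also depend on $m$.

**Lemma 6.1.** Suppose that $M(\tau)=m$ and $\nu_\tau((R,\infty))\le\varepsilon_r$ for $\tau\in[t/2,t]$. Then
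$$\langle x^r,\nu_t\rangle\le C(R^r+t^{-r/\gamma}).$$

*Proof.* Since $M$ is constant, the weak form applies to $\chi_L$ on $[t/2,t]$. Put $Y(\tau)=L^r\langle\chi_L,\nu_\tau\rangle$. Lemma 2.1, (2.4) and Hölder's inequality give
$$Y'\le CR^\gamma Y-cY^{1+\gamma/r},$$
with constants independent of $L$. So $Y'\le-\frac c2Y^{1+\gamma/r}$ whenever $Y\ge C'R^r$. Hence $Y(t)\le C(R^r+t^{-r/\gamma})$, whatever the value of $Y(t/2)$. As $L\to\infty$ we have $L^r\chi_L(x)\to x^r/r$, and Fatou's lemma concludes the proof. ∎

**Proof of Theorem 4.** Under either hypothesis, all solutions of initial mass $m$ conserve mass. Define
$$g(A)=\sup\nu_t\big((At^{-1/\gamma},\infty)\big),$$
where the supremum is over all such solutions and all $t>0$. The function $g$ is nonincreasing. We claim that $g_*:=\lim_{A\to\infty}g(A)$ is zero.

Under (L), this is (4.6). Suppose instead that $m<m_-$ and $g_*>0$. By scaling, there are solutions $\mu^n$ with $\mu^n_1((n^3,\infty))\ge g_*-1/n$. For $0\le t\le1$, let $\nu^n_t$ be the image of $\mu^n_{1-(1-t)n^{-2\gamma}}$ under $x\mapsto x/n^2$. Then
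$$\nu^n_1((n,\infty))\ge g_*-\frac1n,\qquad\nu^n_0((1/n,\infty))\le g\big(n(1-n^{-2\gamma})^{1/\gamma}\big)\to g_*.$$
So (5.3) holds with $\ell=m-g_*$. Proposition 5.1 gives $m_-\le g_*\le m$, a contradiction. This proves the claim.

Choose $A$ with $g(A)\le\varepsilon_r$. Lemma 6.1 with $R=A(t/2)^{-1/\gamma}$ gives the moment bound.

For the last assertion, Markov's inequality gives
$$\mathcal F\varphi_R(x)\le kx^\gamma\,\mathbb P(Zx\le2R)\le CR^\kappa x^{\gamma-\kappa}.$$
We have just shown that $\langle x^{\gamma-\kappa},\nu_\tau\rangle\le C\tau^{-1+\kappa/\gamma}$. Since $\mathcal C\varphi_R\le0$, (1.3) yields
$$\nu_t((0,R])\le\nu_0((0,2R])+CR^\kappa t^{\kappa/\gamma}.$$
Take $R=\delta t^{-1/\gamma}$ and let $t\to\infty$. ∎

## 7. Uniqueness and self-similarity

We prove Theorem 5. Here $K=xy$ and $\gamma=1$. Write $zB(z)=\pi([0,z])$ for a.e. $z$, where $\pi$ is a finite positive measure on $[0,1)$.

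Let $\nu$ have constant mass $m$ on $[0,T)$, and set
$$u(t,s)=\int(1-e^{-sx})\,\nu_t(dx)\in[0,m].$$
The weak form for $e^{-sx}$ gives $u_t=(u+k)u_s-k\,\mathbb E[u_s(t,Zs)]$. By Fubini's theorem this is
$$u_t=(u+k)u_s-\frac ks\int\big(u(t,s)-u(t,\zeta s)\big)\,\pi(d\zeta).\tag{7.1}$$
The following is a local $L^1$ estimate in the style of Kruzhkov [5].

**Lemma 7.1.** Let $u$ and $v$ be the transforms of two solutions with the same constant mass $m$ on $[0,T)$. For $t<T$ and $S>0$,
$$\int_0^S|u-v|(t,s)\,ds\le\int_0^{S+(m+k)t}|u-v|(0,s)\,ds.\tag{7.2}$$

*Proof.* By Dini's theorem, $\langle\varphi_R,\nu_\tau\rangle\to m$ as $R\to\infty$, uniformly for $\tau\in[0,t]$. Lemma 6.1 then bounds $\langle x,\nu_\tau\rangle$ on $[t_1,t]$ for each $t_1>0$. Thus $u_s$ is bounded there, and so is $u_t$ by the equation. The same holds for $v$.

So $w=|u-v|$ is Lipschitz on $[t_1,t]\times[0,\infty)$ and vanishes at $s=0$. Subtract the equations (7.1) for $u$ and $v$, and multiply by the sign of $u-v$. Almost everywhere,
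$$w_\tau\le\partial_s\Big[\Big(k+\frac{u+v}2\Big)w\Big]-\frac ks\int\big(w(\tau,s)-w(\tau,\zeta s)\big)\,\pi(d\zeta).$$
For every $X>0$,
$$\int_0^X\big(w(\tau,s)-w(\tau,\zeta s)\big)\frac{ds}s=\int_{\zeta X}^Xw(\tau,s)\frac{ds}s\ge0.$$
Also $k+(u+v)/2\le k+m$. Hence $\int_0^{S+(m+k)(t-\tau)}w(\tau,s)\,ds$ is nonincreasing for $\tau\in[t_1,t]$. Let $t_1\to0$. ∎

**Uniqueness.** By (7.2), two solutions with the same initial datum agree before the first time $T$ at which either loses mass. They also agree at $T$, because $t\mapsto\langle\psi,\nu_t\rangle$ is continuous for test functions $\psi$. Restart at $T$ and repeat. There are finitely many jumps, so the solutions coincide for all times.

**Convergence.** A time shift does not affect the claimed limit, so we may assume $M\equiv m<m_c$. The rescaled solution $\nu^{1/\lambda}$ has transform $u^\lambda(t,s)=u(\lambda t,\lambda s)$. As $\lambda\to\infty$, $u^\lambda(0,s)\to m$ boundedly for every $s>0$. By (7.2), $u^\lambda(1,\cdot)$ is therefore Cauchy in $L^1(0,S)$ for every $S$. The same inequality shows that its limit is the same for all solutions of mass $m$.

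The density of $Z$ is bounded, so $\mathbb EZ^{-1/2}<\infty$. By Theorem 4, the measures $\nu_1^{1/\lambda}$ are tight in $(0,\infty)$ along any sequence $\lambda\to\infty$. All their limit points have the same Laplace transform. Hence they converge narrowly to a measure $\mu_m$ of mass $m$. Since $\nu_1^{1/\lambda}$ is the image of $\nu_\lambda$ under $x\mapsto\lambda x$, this is the asserted convergence.

For each $t>0$, it follows that $\nu_t^{1/\lambda}$ converges to the image of $\mu_m$ under $x\mapsto x/t$. For a test function $\psi$, both $\mathcal C\psi$ and $\mathcal F\psi$ are bounded and continuous. For $\mathcal F\psi$ this uses $x\,\mathbb P(Zx\le R)\le CR$. We can therefore pass to the limit in (1.3) between any two positive times. So $\mu_m$ is the profile of a self-similar solution.

Finally, any self-similar solution of mass $m$, started at $t=1$, converges after rescaling both to its own profile and to $\mu_m$. The profile is therefore unique. ∎

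## References

1. J. Banasiak, W. Lamb, Ph. Laurençot, *Analytic Methods for Coagulation-Fragmentation Models*, CRC Press, 2019.
2. F. P. da Costa, Existence and uniqueness of density conserving solutions to the coagulation-fragmentation equations with strong fragmentation, *J. Math. Anal. Appl.* 192 (1995).
3. M. Escobedo, Ph. Laurençot, S. Mischler, B. Perthame, Gelation and mass conservation in coagulation-fragmentation models, *J. Differential Equations* 195 (2003).
4. M. Escobedo, S. Mischler, B. Perthame, Gelation in coagulation and fragmentation models, *Comm. Math. Phys.* 231 (2002).
5. S. N. Kruzhkov, First order quasilinear equations in several independent variables, *Math. USSR Sbornik* 10 (1970).
6. Ph. Laurençot, Mass-conserving solutions to coagulation-fragmentation equations with balanced growth, arXiv:1901.08313.
7. Ph. Laurençot, Mass-conserving self-similar solutions to coagulation-fragmentation equations, arXiv:1902.04829.
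8. Ph. Laurençot, H. van Roessel, Absence of gelation and self-similar behavior for a coagulation-fragmentation equation, *SIAM J. Math. Anal.* 47 (2015); arXiv:1407.1596.
9. H. Mitake, H. V. Tran, T.-S. Van, Large time behavior for a Hamilton–Jacobi equation in a critical coagulation-fragmentation model, arXiv:2004.13619.
10. T. Suzuki, *Free Energy and Self-Interacting Particles*, Birkhäuser, 2005.
11. H. V. Tran, T.-S. Van, Coagulation-fragmentation equations with multiplicative coagulation kernel and constant fragmentation kernel, *Comm. Pure Appl. Math.* 75 (2022), 1292–1331.
12. T.-S. P. Van, A convexity-type invariant for the critical coagulation–fragmentation Hamilton–Jacobi equation, arXiv:2607.02293 (2026).
13. R. D. Vigil, R. M. Ziff, On the stability of coagulation-fragmentation population balances, *J. Colloid Interface Sci.* 133 (1989), 257–264.
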